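\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[Modified scattering for Vlasov--Hartree: a short proof]
{A short proof of Coulomb modified scattering for the Vlasov--Hartree system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Xie proved that small solutions of the three-dimensional
Vlasov--Hartree system with Coulomb interaction are global and scatter after
logarithmic corrections. We give a short, self-contained proof. The solution
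comes from one Picard iteration on the whole time axis $[0,\infty)$, among the
distribution functions that lie below an explicit barrier. The barrier loses
logarithms, but the resulting bosonic force still decays at the sharp rate, so
no sharp estimate of the fermionic density or field is needed for global
existence. The argument gives explicit rates and requires only one of the two
species to be small.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the Vlasov--Hartree system
\begin{subequations}\label{main}
\begin{align}
 &\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,
   \qquad F=-\nabla V*|u|^2,\label{eq:vlasov}\\
 &i\partial_tu-\Delta u=\phi u,\qquad \phi=V*\rho,
   \qquad \rho=\int_{\R^3}f^2\,dv,\label{eq:hartree}
\end{align}
\end{subequations}
with $x,v\in\R^3$, data $(f_0,u_0)$ at $t=0$, and the Coulomb potential
$V(x)=\lambda|x|^{-1}$, $\lambda\in\R\setminus\{0\}$. The real function
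$f(t,x,v)$ is a square root of the phase-space density of a Fermi gas, and the
complex function $u(t,x)$ describes a Bose--Einstein condensate.

\subsection{Physical origin and expected asymptotics}
C\'ardenas, Miller and Pavlovi\'c \cite{CMP} obtained a system of this form as
a limit of the many-body dynamics of a Bose--Fermi mixture. Each species moves
in the field of the other. If both disperse freely, then along a ray $x=ty$ the
potential $\phi$ has size $t^{-1}$ and the force $F$ has size $t^{-2}$. One
therefore expects a logarithmic phase for the bosons and a logarithmic
displacement for the fermions.

\subsection{Main result}
We measure the data by
\[
 A:=\|\la x\ra^4\la v\ra^4f_0\|_{L^\infty_{x,v}},\qquad
 B:=\|u_0\|_{H^1}+\|\la x\ra^2u_0\|_{L^2}.
\]
A \emph{strong solution} is a pair $f\in C^1_{t,x,v}$, $u\in C_tH^1_x$ that
satisfies \eqref{eq:vlasov} pointwise and \eqref{eq:hartree} in distributions.

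\begin{theorem}[Coulomb modified scattering]\label{thm:main}
For each $R>0$ there is $\varepsilon_0=\varepsilon_0(R,\lambda)\in(0,R]$ with
the following property. Assume that $f_0\in C^1_{x,v}$,
$\nabla_{x,v}f_0\in L^\infty_{x,v}$, and
\begin{equation}\label{eq:small}
 \max\{A,B\}\le R,\qquad \min\{A,B\}\le\varepsilon_0.
\end{equation}
Then \eqref{main} has exactly one strong solution
\[
 f\in C^1\big([0,\infty)\times\R^3\times\R^3\big),\qquad
 u\in C\big([0,\infty);H^1(\R^3)\big).
\]
There are $f_\infty\in (L^2\cap L^\infty)(\R^6)$ and
$h_\infty\in (L^2\cap L^\infty)(\R^3)$ such that, with
\[
 \rho_\infty(v):=\int f_\infty^2(x,v)\,dx,\qquad
 \phi_\infty:=V*\rho_\infty,\qquad
 F_\infty:=-\nabla V*|h_\infty|^2,
\]
one has, for every $0<\delta<\frac14$ and all $t\ge1$,
\begin{gather}
 f\big(t,x+tv-\log(t)F_\infty(v),v\big)
   =f_\infty(x,v)+\cO_{L^\infty_{x,v}}(t^{-2\delta}),\label{eq:asyf}\\
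 u(t,x)=t^{-\frac32}e^{-i\frac{|x|^2}{4t}}e^{-i\log(t)\phi_\infty(x/t)}
   h_\infty(x/t)+\cO_{L^\infty_x}(t^{-\frac32-\delta}).\label{eq:asyu}
\end{gather}
\end{theorem}

The case $R=1$ contains the main theorem of Huang and Xie
\cite[Theorem 1]{HX}. That theorem asserts these conclusions with an
unspecified positive rate, assuming that
\[
 A+B+\|\nabla_{x,v}f_0\|_{L^2\cap L^\infty}
   +\big\||x|\nabla_{x,v}f_0\big\|_{L^\infty}
\]
is small. The non-Coulomb potentials also treated in \cite{HX} are not
considered here.

\subsection{Previous work}
For the Hartree equation, modified scattering of small solutions is due to
Hayashi and Naumkin \cite{HN}. Other proofs were given by Kato and Pusateri
\cite{KP} and, in physical space, by Pausader and Xie \cite{PX}. For
Vlasov--Poisson, Bardos and Degond \cite{BD} constructed small global
solutions, and the asymptotics were determined in \cite{CK,IPWW,FOPW,Pan}.

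We know of two proofs of modified scattering for \eqref{main}. Huang and Xie
\cite{HX} combine a local theory with a bootstrap on four quantities. They
close it by an almost sharp bound for $\nabla\phi$, obtained by splitting the
Coulomb kernel into shells and following an effective field on each shell in
time. Cavanagh \cite{Cav2} starts from the global solutions of \cite{Cav1}. The
bootstrap there uses the Bardos--Degond Jacobian estimate for the sharp decay
of $\rho$, and a phase correction in Fourier space for the sharp decay of $u$.
That result allows discontinuous $f_0$. It assumes compact support of $f_0$ and
$u_0\in H^s$ with $s>3/2$, and the fermionic profile converges in $L^p$ for
$p<\infty$. It neither contains Theorem \ref{thm:main} nor is contained in it.
The later paper \cite{HX2} treats the potentials $|x|^{-\alpha}$ with
$0<\alpha\le1/2$.

\subsection{Ideas of the proof}
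The only nonlinear bound that we propagate is $|f|\le MW$, where $M$ is a
constant and
\begin{equation}\label{eq:W}
 W(t,x,v):=\frac{\ell(t)^4}{\la x-tv\ra^4\la v\ra^4},
 \qquad \ell(t):=\log(e+t).
\end{equation}
This bound gives the free decay of $\rho$ only up to logarithms. The loss is
harmless for the bosons. Their rescaled wave function, once its phase is
corrected, has a time derivative of size $t^{-2}$ up to logarithms, and so it
converges. The force does not see the phase, and hence $|F|\les t^{-2}$ with
\emph{no} loss. Integrating Newton's equations then returns the bound
$|f|\les W$.

Thus the estimate that proves scattering for $u$ also gives global existence.
The effective fields of \cite{HX} drop out, as do the Jacobian estimate and the
Fourier analysis of \cite{Cav2}. We need no separate local theory,
continuation argument, Lorentz spaces, singular integrals or weighted
derivative estimates. Both halves of the loop are linear problems, and neither
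uses smallness, which explains \eqref{eq:small}. Finally, interpolation with
the barrier makes the fermionic profile converge in a weighted norm. This gives
the limit of the potential directly in the form $V*\rho_\infty$.

What is new is this way of closing the argument; most of the individual
computations are known. The profiles $g,h$ below and the dyadic interpolation
for $h$ are those of \cite[Section 4]{HX}, which builds on \cite{PX}; in
\cite{HX} they are used only after global existence is known. Recovering sharp
decay from a phase-corrected profile goes back to \cite{HN} and is also done in
\cite{Cav2}. The passage from a $t^{-2}$ force to logarithmically growing
moments appears in \cite{FOPW,Pan}, the spatial average $\int f^2dx$ in
\cite{IPWW,Pan}, and the identity \eqref{eq:dtf} in \cite{IPWW,HX}. Iterating
globally in a class of decaying functions is an idea of \cite{BD}. Our
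difference estimate is a version of the one in the local theory of \cite{HX}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains linear estimates. Existence and uniqueness
are proved in Section \ref{sec:global}, and
\eqref{eq:asyf}--\eqref{eq:asyu} in Section \ref{sec:scattering}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $\la x\ra=(1+|x|^2)^{1/2}$ and write $\|\cdot\|_p$ for the $L^p$ norm in
all variables except time. A bound by $t^{a+}$ means a bound by
$C_\eta t^{a+\eta}$ for every $\eta>0$ and all $t\ge1$. We will use
\emph{dyadic summation}: if $\kappa>0$ and a curve in a Banach space satisfies
$\|a(t')-a(t)\|\le Ct^{-\kappa}$ whenever $1\le t\le t'\le2t$, then it has a
limit $a_\infty$, and $\|a(t)-a_\infty\|\les_\kappa Ct^{-\kappa}$.

Besides the Sobolev embeddings, we quote three inequalities on $\R^3$. They are
Hardy's inequality $\||x|^{-1}w\|_2\le2\|\nabla w\|_2$, the
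Gagliardo--Nirenberg inequality \cite{Nir}
\begin{equation}\label{eq:GN}
 \|w\|_\infty\les\|w\|_2^{1/4}\|\nabla w\|_6^{3/4},
\end{equation}
and the Strichartz estimate \cite{KT}
\begin{equation}\label{eq:strichartz}
 \|u\|_{L^{8/3}([0,1];W^{1,4})}
 \les\|u(0)\|_{H^1}+\|(i\partial_t-\Delta)u\|_{L^1([0,1];H^1)}.
\end{equation}

\subsection{The Coulomb kernel}
Let $\cF[w]:=-\nabla V*|w|^2$ be the force generated by $w$.

\begin{lemma}\label{lem:kernel}
Whenever the right-hand sides are finite,
\begin{gather}
 \|V*q\|_\infty\les\|q\|_1^{2/3}\|q\|_\infty^{1/3},\qquad
 \big\||x|^{-2}*|q|\big\|_\infty\les\|q\|_1^{1/3}\|q\|_\infty^{2/3},
   \label{eq:kernel}\\
 \|\cF[w_1]-\cF[w_2]\|_\infty
   \les\|w_1-w_2\|_{H^1}\big(\|w_1\|_{H^1}+\|w_2\|_{H^1}\big),\label{eq:hardy}\\
 \|\nabla\cF[w]\|_\infty\les\|w\|_{H^1}^2+\|w\|_{W^{1,4}}^2.\label{eq:lip}
\end{gather}
The field $\cF[w]$ is continuous if $w\in H^1$, and $C^1$ if
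$w\in H^1\cap W^{1,4}$.
\end{lemma}

\begin{proof}
For \eqref{eq:kernel}, split the kernel at the radius
$(\|q\|_1/\|q\|_\infty)^{1/3}$. For \eqref{eq:hardy}, use
$\big||w_1|^2-|w_2|^2\big|\le|w_1-w_2|(|w_1|+|w_2|)$, then the Cauchy--Schwarz
and Hardy inequalities. Continuity of $\cF[w]$ follows by approximating $w$ by
test functions. Finally, $\nabla V\in L^{4/3}+L^\infty$, while
$\|\nabla|w|^2\|_{L^1\cap L^4}$ is bounded by the right-hand side of
\eqref{eq:lip} because $W^{1,4}\subset L^\infty$. The convolution of these two
functions is therefore continuous and satisfies \eqref{eq:lip}.
\end{proof}

\subsection{Schr\"odinger estimates}
The Galilean operator $G:=ix+2t\nabla=e^{-it\Delta}(ix)e^{it\Delta}$ commutes
with $i\partial_t-\Delta$. We write $G^2:=G_1^2+G_2^2+G_3^2$.

\begin{lemma}\label{lem:schrodinger}
Let $\phi$ be real with $\phi,\nabla\phi,\Delta\phi\in C([0,\infty);L^\infty)$,
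and let $B<\infty$. Then $i\partial_tu-\Delta u=\phi u$, $u(0)=u_0$, has a
unique solution $u\in C_tH^1$. It satisfies $Gu,G^2u\in C_tL^2$,
$\|u(t)\|_2=\|u_0\|_2$, and
\begin{align*}
 \|\nabla u(t)\|_2&\le B+B\int_0^t\|\nabla\phi\|_\infty\,ds,\qquad
 \|Gu(t)\|_2\le B+2B\int_0^ts\|\nabla\phi\|_\infty\,ds,\\
 \|G^2u(t)\|_2&\le B+4\int_0^t\big(s\|\nabla\phi\|_\infty\|Gu\|_2
     +Bs^2\|\Delta\phi\|_\infty\big)\,ds.
\end{align*}
\end{lemma}

\begin{proof}
We have the commutator identities
\[
 [\nabla,\phi]=\nabla\phi,\qquad [G,\phi]=2t\nabla\phi,\qquad
 [G^2,\phi]=4t\nabla\phi\cdot G+4t^2\Delta\phi.
\]
They show that $e^{it\Delta}\phi(t)e^{-it\Delta}$ is bounded on $H^1$ and on
$\la x\ra^{-2}L^2$, locally uniformly in $t$. The linear Duhamel equation for
$e^{it\Delta}u(t)$ is thus uniquely solvable by iteration in both spaces, which
gives the stated regularity. Since $\phi$ is real, the mass is conserved and
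$\|w(t)\|_2\le\|w(0)\|_2+\int_0^t\|(i\partial_s-\Delta-\phi)w\|_2\,ds$. Apply
this to $w=\nabla u$, $Gu$ and $G^2u$.
\end{proof}

\subsection{Transport estimates}
Let $F$ be a given bounded continuous field on $[0,T]\times\R^3$, and consider
\begin{equation}\label{eq:transport}
 \partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad f(0)=f_0.
\end{equation}
By Peano's theorem, every point $(t,x,v)$ lies on a characteristic
$\dot x=v$, $\dot v=F(s,x)$ defined for $0\le s\le T$. Any $C^1$ solution of
\eqref{eq:transport} is constant along it.

\begin{lemma}\label{lem:barrier}
If $|F|\le K(1+t)^{-2}$, then every $C^1$ solution of \eqref{eq:transport}
satisfies
\[
 |f|\le A(1+K)^8\,W.
\]
\end{lemma}

\begin{proof}
Take a characteristic from $(0,x_0,v_0)$ to $(t,x,v)$. Along it $\dot v=F$ and
$\frac{d}{ds}(x-sv)=-sF$, so $|v-v_0|\le K$ and $|x-tv-x_0|\le K\ell(t)$. Hence
$\la v\ra\le(1+K)\la v_0\ra$ and $\la x-tv\ra\le(1+K)\ell(t)\la x_0\ra$. Insert
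these in $|f(t,x,v)|\le A\la x_0\ra^{-4}\la v_0\ra^{-4}$.
\end{proof}

\begin{lemma}\label{lem:derivatives}
Suppose that $F(t)\in C^1$ for almost every $t$, and that
\[
 \int_0^T(1+s)\|\nabla F\|_\infty\,ds\le N,\qquad
 \|\nabla_xf_0\|_\infty+\|\nabla_vf_0\|_\infty\le D,
\]
with $f_0\in C^1$. Then \eqref{eq:transport} has a unique $C^1$ solution, and
\begin{gather*}
 |\nabla_xf|\le De^N,\qquad |\nabla_vf|\le De^N(1+t),\\
 |(t\nabla_x+\nabla_v)f|\le De^N\Big(1+\int_0^t(1+s)^2\|\nabla F\|_\infty\,ds\Big).
\end{gather*}
\end{lemma}

\begin{proof}
By Gr\"onwall's inequality the characteristics are unique and define a flow
$\Phi_t$. As $\|\nabla F\|_\infty$ is integrable, dominated convergence allows
us to differentiate their integral equation in the initial point. The
derivative $D\Phi_t$ solves the linearized equation, so it is invertible and
jointly continuous. Also $\partial_t\Phi_t$ is continuous, because $F$ is.
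Hence $f=f_0\circ\Phi_t^{-1}$ is $C^1$.

Along a characteristic, $p=\nabla_xf$ and $q=\nabla_vf$ solve the adjoint of
the linearized equation,
\[
 \dot p=-(\nabla F)^{T}q,\qquad \dot q=-p.
\]
Put $n(t)=|q(0)|+\sup_{s\le t}|p(s)|$. Then $|q(t)|\le(1+t)n(t)$ and
$n(t)\le D+\int_0^t(1+s)\|\nabla F\|_\infty n\,ds$, so $n\le De^N$. The last
bound follows from $\frac{d}{dt}(tp+q)=-t(\nabla F)^Tq$.
\end{proof}

\section{Global well-posedness and decay estimates}\label{sec:global}
For $M>0$, let $\cB_M$ be the set of real continuous functions $f$ on
$[0,\infty)\times\R^6$ with $|f|\le MW$. The barrier \eqref{eq:W} satisfies
\begin{equation}\label{eq:Wint}
 W\le\ell^4,\qquad \iint W\,dx\,dv\les\ell^4,\qquad
 \int W\,dv\les\ell^4(1+t)^{-3}.
\end{equation}
For the last bound, integrate $\la v\ra^{-4}$ if $t\le1$ and
$\la x-tv\ra^{-4}$ if $t\ge1$.

\subsection{From the barrier to the force}
Fix any $f\in\cB_M$; it need not solve an equation. In this subsection
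constants depend on $M$ and $\lambda$, but not on $f$ or $u_0$. Let
$\rho=\int f^2dv$ and $\phi=V*\rho$. By \eqref{eq:Wint},
$\|\rho\|_1\les\ell^8$ and $\|\rho\|_\infty\les\ell^8(1+t)^{-3}$. Thus
\eqref{eq:kernel} and $\Delta\phi=-4\pi\lambda\rho$ give
\begin{equation}\label{eq:phi}
 (1+t)\|\phi\|_\infty+(1+t)^2\|\nabla\phi\|_\infty
   +(1+t)^3\|\Delta\phi\|_\infty\les\ell^8.
\end{equation}
Since $f$ is continuous and vanishes at infinity locally uniformly in $t$, we
have $f\in C_tL^\infty$, and then $\rho\in C_t(L^1\cap L^\infty)$ by
\eqref{eq:Wint}. So Lemma \ref{lem:schrodinger} applies. Let $u$ be the
solution it provides, and let $F(t)=\cF[u(t)]$, which is continuous in $(t,x)$
by Lemma \ref{lem:kernel}. For $t\ge1$ define
\begin{equation}\label{eq:profiles}
 g(t,y):=t^{\frac32}e^{i\frac{t|y|^2}{4}}u(t,ty),\qquad
 \theta(t,y):=\int_1^t\phi(s,sy)\,ds,\qquad h:=e^{i\theta}g.
\end{equation}

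\begin{proposition}\label{prop:force}
There is a constant $C_M$, depending only on $M$ and $\lambda$, such that
\begin{equation}\label{eq:sharp}
 \|F(t)\|_\infty\le C_MB^2(1+t)^{-2},\qquad t\ge0.
\end{equation}
Moreover, $\|u(t)\|_{H^1}\les B$ and
\begin{equation}\label{eq:gradF}
 \int_0^1\|\nabla F\|_\infty\,dt\les B^2,\qquad
 \|\nabla F(t)\|_\infty\les B^2t^{-3+},
\end{equation}
with $F(t)\in C^1$ for almost every $t$. Finally, there is
$h_*\in L^2\cap L^\infty$ such that
\begin{equation}\label{eq:limits}
 \|h(t)-h_*\|_\infty\les Bt^{-\frac14+},\qquad
 \|t^2F(t,t\,\cdot)-\cF[h_*]\|_\infty\les B^2t^{-\frac12+}.
\end{equation}
\end{proposition}

\begin{proof}
Inserting \eqref{eq:phi} in Lemma \ref{lem:schrodinger}, we get
\begin{equation}\label{eq:energy}
 \|u\|_{H^1}\les B,\qquad \|Gu\|_2\les B\ell^9,\qquad \|G^2u\|_2\les B\ell^{18}.
\end{equation}
For $t\le1$, \eqref{eq:sharp} follows from \eqref{eq:hardy}. The first bound in
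\eqref{eq:gradF} follows from \eqref{eq:lip} and \eqref{eq:strichartz}, since
$\|\phi u\|_{H^1}\les B$ and $2<8/3$.

Let now $t\ge1$. The transformation $u\mapsto g$ is unitary on $L^2$ and turns
$G$ into $2\nabla_y$. So $g\in C_tH^2$ and $\|g\|_{H^2}\les Bt^{0+}$ by
\eqref{eq:energy}. By the homogeneity of $V$,
\begin{equation}\label{eq:scaling}
 t^2F(t,ty)=\cF[g(t)](y)=\cF[h(t)](y).
\end{equation}
Differentiating the first equality and using \eqref{eq:lip} with
$H^2\subset W^{1,4}$ gives the second bound in \eqref{eq:gradF}.

In the variables \eqref{eq:profiles}, the equation for $u$ reads
\[
 i\partial_tg=t^{-2}\Delta g+\phi(t,ty)g,\qquad\text{that is,}\qquad
 i\partial_th=t^{-2}e^{i\theta}\Delta g.
\]
Also $\|\nabla\theta\|_\infty\le\int_1^ts\|\nabla\phi\|_\infty ds\les t^{0+}$.
Therefore
\[
 \|\partial_th\|_2\les Bt^{-2+},\qquad
 \|\nabla h\|_6\le\|\nabla g\|_6+\|\nabla\theta\|_\infty\|g\|_6\les Bt^{0+}.
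\]
For $t\le t'\le2t$, integration in time and then \eqref{eq:GN} yield
\[
 \|h(t')-h(t)\|_2\les Bt^{-1+},\qquad
 \|h(t')-h(t)\|_\infty\les Bt^{-\frac14+}.
\]
By dyadic summation, $h(t)$ converges to some $h_*$ in $L^2$ and in $L^\infty$
at these rates. Since $h(1)=g(1)$, it follows that
$\|h(t)\|_{L^2\cap L^\infty}\les B$ uniformly in $t$. Now \eqref{eq:scaling}
and \eqref{eq:kernel} with $q=|h|^2$ give \eqref{eq:sharp}. With
$q=|h|^2-|h_*|^2$ they give the second bound in \eqref{eq:limits}, because
$\frac13\cdot1+\frac23\cdot\frac14=\frac12$.
\end{proof}

\subsection{The iteration}
By \eqref{eq:gradF}, Lemma \ref{lem:derivatives} applies to this force $F$,
with $N$ independent of $T$ and of $f\in\cB_M$. Call $f^\sharp$ the resulting
global $C^1$ solution of \eqref{eq:transport}. A fixed point of
$f\mapsto f^\sharp$, together with its wave function $u$, is a strong solution
of \eqref{main}.

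\begin{proposition}\label{prop:global}
Let $M=2^8R$. If $\varepsilon_0$ is small enough in terms of $R$ and $\lambda$,
then under the hypotheses of Theorem \ref{thm:main} the map $f\mapsto f^\sharp$
has a fixed point in $\cB_M$. Every strong solution of \eqref{main} on an
interval $[0,T]$ with the same data agrees with the one so obtained.
\end{proposition}

\begin{proof}
\emph{Invariance.} Lemma \ref{lem:barrier} and \eqref{eq:sharp} give
$|f^\sharp|\le A(1+C_MB^2)^8\,W$. Choose $\varepsilon_0\in(0,R]$ so that
\[
 C_M\varepsilon_0^2\le1,\qquad \varepsilon_0(1+C_MR^2)^8\le M.
\]
Then $f^\sharp\in\cB_M$, by the first condition if $B\le\varepsilon_0$ and by
the second if $A\le\varepsilon_0$.

\emph{Differences.} Let $f_1,f_2\in\cB_M$ and $d(t)=\|f_1(t)-f_2(t)\|_\infty$.
We work on $[0,T]$, with constants that may also depend on $T$ and the data.
Since $|f_1^2-f_2^2|\le2MWd$, the bounds \eqref{eq:Wint} and \eqref{eq:kernel}
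give $\|\phi_1-\phi_2\|_{W^{1,\infty}}\les d$. The differences satisfy
\begin{align*}
 (i\partial_t-\Delta)(u_1-u_2)&=\phi_2(u_1-u_2)+(\phi_1-\phi_2)u_1,\\
 (\partial_t+v\cdot\nabla_x+F_2\cdot\nabla_v)(f_1^\sharp-f_2^\sharp)
   &=(F_2-F_1)\cdot\nabla_vf_1^\sharp.
\end{align*}
Duhamel's formula and Gr\"onwall's inequality for the first equation, together
with \eqref{eq:hardy}, yield
\[
 \|F_1(t)-F_2(t)\|_\infty\les\|u_1(t)-u_2(t)\|_{H^1}\les\int_0^td(s)\,ds.
\]
Lemma \ref{lem:derivatives} bounds $\nabla_vf_1^\sharp$. Integrating the second
equation along characteristics of $F_2$, we obtain
\begin{equation}\label{eq:volterra}
 \|f_1^\sharp(t)-f_2^\sharp(t)\|_\infty\le C_T\int_0^t\|f_1(s)-f_2(s)\|_\infty\,ds.
\end{equation}

\emph{Existence.} Set $f^{(0)}=0$ and $f^{(n+1)}=(f^{(n)})^\sharp$. By
\eqref{eq:volterra}, $|f^{(n+1)}-f^{(n)}|\les(C_TT)^n/n!$ on
$[0,T]\times\R^6$. The iterates thus converge uniformly there, for every $T$.
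The limit belongs to $\cB_M$ and is a fixed point by \eqref{eq:volterra}. In
particular it is $C^1$.

\emph{Uniqueness.} Let $f_1$ be this fixed point, and let $(f_2,u_2)$ be any
strong solution on $[0,T]$ with the same data. Its force is bounded and
continuous by Lemma \ref{lem:kernel}, so Lemma \ref{lem:barrier} gives
$|f_2|\le M'W$ on $[0,T]$ for some $M'$. The proof of \eqref{eq:volterra} used
no bound on the derivatives of $f_2^\sharp$ or $F_2$. It therefore applies with
$f_j^\sharp=f_j$ and a larger constant. Gr\"onwall's inequality gives
$f_1=f_2$, and then $u_1=u_2$.
\end{proof}

\section{Modified scattering}\label{sec:scattering}
Let $(f,u)$ be the solution just constructed. Constants may now depend on $R$,
$\lambda$ and $\|\nabla_{x,v}f_0\|_\infty$. Put $F_\infty:=\cF[h_*]$, which is
bounded by \eqref{eq:kernel}. The profile $h_\infty$ will satisfy
$|h_\infty|=|h_*|$, so this agrees with the definition in Theorem
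\ref{thm:main}.

\subsection{Asymptotics of the Vlasov component}
For $t\ge1$ set
\[
 \tilde f(t,x,v):=f(t,\xi,v),\qquad \xi:=x+tv-\log(t)F_\infty(v).
\]
The next proposition contains \eqref{eq:asyf}.

\begin{proposition}\label{prop:f}
There is a function $f_\infty$ with $|f_\infty|\les\la x\ra^{-2}\la v\ra^{-2}$
such that
\[
 \|\tilde f(t)-f_\infty\|_\infty\les t^{-\frac12+},\qquad
 \big\|\la x\ra^2\la v\ra^2(\tilde f(t)-f_\infty)\big\|_\infty\les t^{-\frac14+}.
\]
\end{proposition}

\begin{proof}
Since $|f|\le MW$ and $F_\infty$ is bounded,
\begin{equation}\label{eq:tail}
 |\tilde f(t,x,v)|\les t^{0+}\la x\ra^{-4}\la v\ra^{-4}.
\end{equation}
By \eqref{eq:vlasov}, with the derivatives of $f$ evaluated at $(t,\xi,v)$,
\begin{equation}\label{eq:dtf}
 \partial_t\tilde f=-F(t,\xi)\cdot(t\nabla_x+\nabla_v)f
   +t^{-1}\big(t^2F(t,\xi)-F_\infty(v)\big)\cdot\nabla_xf.
\end{equation}
Lemma \ref{lem:derivatives} and \eqref{eq:gradF} give $|\nabla_xf|\les1$ and
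$|(t\nabla_x+\nabla_v)f|\les t^{0+}$. By \eqref{eq:gradF} and
\eqref{eq:limits},
\[
 |t^2F(t,\xi)-F_\infty(v)|
 \le t^2\|\nabla F\|_\infty|\xi-tv|+|t^2F(t,tv)-F_\infty(v)|
 \les\la x\ra t^{-1+}+t^{-\frac12+}.
\]
Together with \eqref{eq:sharp}, this shows that
$|\partial_t\tilde f|\les\la x\ra t^{-2+}+t^{-\frac32+}$.

Let $t\le t'\le2t$. If $\la x\ra\le t^{1/2}$ we integrate this bound, and
otherwise we use \eqref{eq:tail}. In both cases
\[
 |\tilde f(t',x,v)-\tilde f(t,x,v)|\les t^{-\frac12+}.
\]
Taking the geometric mean with \eqref{eq:tail}, we see that the same difference
is also $\les t^{-\frac14+}\la x\ra^{-2}\la v\ra^{-2}$. Dyadic summation in the
two norms, and \eqref{eq:tail} at $t=1$, finish the proof.
\end{proof}

\subsection{Asymptotics of the Hartree component}
Define $\rho_\infty$ and $\phi_\infty$ from $f_\infty$ as in Theorem
\ref{thm:main}.

\begin{lemma}\label{lem:phi}
We have $\|t\phi(t,t\,\cdot)-\phi_\infty\|_\infty\les t^{-\frac14+}$.
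\end{lemma}

\begin{proof}
Let $m(t,v):=\int f^2dx=\int\tilde f^2dx$. Proposition \ref{prop:f} gives
$|\tilde f^2-f_\infty^2|\les t^{-\frac14+}\la x\ra^{-4}\la v\ra^{-4}$. Hence
$|m-\rho_\infty|\les t^{-\frac14+}\la v\ra^{-4}$, and
$\|V*m-\phi_\infty\|_\infty\les t^{-\frac14+}$ by \eqref{eq:kernel}. On the
other hand, the substitution $x=z+tv$ gives
\[
 t\phi(t,ty)-(V*m)(t,y)
 =\iint\big[V(y-v-z/t)-V(y-v)\big]f^2(t,z+tv,v)\,dz\,dv.
\]
We use $|V(a)-V(b)|\les|a-b|\,(|a|^{-2}+|b|^{-2})$ and $|f|\le MW$. The
integral is then bounded by a constant times
\[
 \frac{\ell(t)^8}{t}\int\frac{|z|\,dz}{\la z\ra^{8}}\ \cdot\
 \sup_{a\in\R^3}\int\frac{dv}{|a-v|^2\la v\ra^{8}}\ \les\ t^{-1+}.\qedhere
\]
\end{proof}

By Lemma \ref{lem:phi}, the integral
\[
 \theta_*(y):=\int_1^\infty\big(s\phi(s,sy)-\phi_\infty(y)\big)\frac{ds}{s}
\]
converges uniformly in $y$, and
$\theta(t)=\log(t)\phi_\infty+\theta_*+\cO_{L^\infty}(t^{-\frac14+})$. Set
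$h_\infty:=e^{-i\theta_*}h_*$. Then $|h_\infty|=|h_*|$, and \eqref{eq:limits}
gives
\[
 g(t)=e^{-i\theta(t)}h(t)
   =e^{-i\log(t)\phi_\infty}h_\infty+\cO_{L^\infty}(t^{-\frac14+}).
\]
Since $u(t,x)=t^{-3/2}e^{-i|x|^2/(4t)}g(t,x/t)$, this is \eqref{eq:asyu}.
Theorem \ref{thm:main} is proved. \qed

\end{document}
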